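# Overcoming line loss in deterministic remote entanglement with few-level nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two superconducting circuits can be entangled on demand by releasing a photon from one and capturing it in the other. The fidelity is then capped by the transmission η of the line. We determine theoretically how this cap depends on the number of levels in the receiver, when neither detectors nor a return signal are available. With two levels, the best Bell fidelity is exactly (1+η)/2, whatever the sender and the pulses. With three levels, this value is exceeded for 0.84 ≤ η < 1. With ten levels, and six in the sender, a periodic sequence stabilizes a Bell state with arbitrarily small error for every η > 1/2. At η = 0.85, the loss-limited fidelity rises from 92.5% to 99.5% with three-photon pulses, and tends to one with more photons.

## Introduction

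A modular quantum computer needs entangled pairs shared between its modules. The simplest way to supply them is for one module, Alice, to release a photon that another, Bob, absorbs [1]. Campagne-Ibarcq *et al.* realized this with two transmons and a one-way line of transmission η = 0.85, and measured a Bell fidelity of 73% [2]. Related experiments appeared at the same time [3,4], and low-loss cables have since brought the fidelity to 99% [5]. On a given line, however, even perfect nodes exchanging one photon in one mode reach only (1+η)/2 [6].

Several routes around this limit have been explored. Bosonic codes suppress loss to higher order, at the price of more levels for each added order [4,7,8]. Parity and tree codes tolerate up to 50% loss and can be run with few emitters, but they rely on measurements and a classical record [9–11]. Driven cascaded qubits need no detector [12–16], but they have been optimized only within particular families of drives. Motzoi *et al.* asked whether a larger Hilbert space can keep raising the fidelity, or whether measurement is eventually needed [13]. A recent measurement-free Floquet scheme with two qubits per node has an error linear in the loss [17].

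How large must a node be to defeat the loss of the line on its own?

Here we show that no control of a two-level receiver improves on single-photon exchange, and that a third level already does. We then give a measurement-free sequence whose error vanishes to any desired order in the loss, on nodes whose size does not depend on that order. It works for all η > 1/2, which is the widest range possible. All results are analytical, and the derivations are in the Supplemental Materials.

## Driving a one-way link

In Ref. [2], two pumps drive a sideband transition that couples a transmon to a leaky buffer cavity. When the buffer is fast, it can be eliminated. The node then couples to the line through an operator whose matrix elements are set by the pumps. We allow arbitrary operators of this kind, so that the state obeys the cascaded master equation [18]

$$
\dot\rho=-i[H_A+H_B,\rho]+\sum_k\Big\{\mathcal D[A_k]\rho+\mathcal D[B_k]\rho+\sqrt\eta\,\big([A_k\rho,B_k^\dagger]+[B_k,\rho A_k^\dagger]\big)\Big\}. \tag{1}
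$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}$. The operators $H_A,A_k$ act on Alice and $H_B,B_k$ on Bob. They are programmed in advance, and are bounded and piecewise continuous in time. The index $k$ labels frequency bands, and terms with $A_k=0$ or $B_k=0$ describe local noise and resets. We write $\epsilon=1-\eta$.

The nodes start in a product state. Alice has any finite dimension. Bob has $D$ levels **in total**, so any ancilla, stored measurement result or buffer used as a memory counts toward $D$. At the end, each node holds a qubit, and $F$ is the fidelity of this pair to $|\Phi_+\rangle=(|00\rangle+|11\rangle)/\sqrt2$. No run is discarded. We call $F^*(D,\eta)$ the supremum of $F$ over all senders, controls and durations.

The Bell states are labeled by the parities $s_x=X_AX_B$ and $s_z=Z_AZ_B$, and $F$ is the probability that both equal $+1$.

## Excitation transfer

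Suppose Alice releases a photon with probability $\theta$ while flipping her qubit, and Bob catches it. The fidelity is $\tfrac12(\sqrt{1-\theta}+\sqrt{\eta\theta})^2$. For $\eta=0.85$, the choice $\theta=1/2$ of Ref. [2] gives 92.3%. The best choice, $\theta=\eta/(1+\eta)$, gives $(1+\eta)/2=92.5\%$ [6].

One might hope to do better with squeezed or many-photon light, with both sidebands at once, or with dissipation that repairs errors during the transfer. None of these helps a two-level receiver.

**Theorem 1.** *If $D=2$, every solution of Eq. (1) that starts in a product state satisfies, at all times,*

$$
\rho\le(1+\eta)\,\rho_A\otimes\mathbb 1 , \tag{2}
$$

*where $\rho_A=\mathrm{Tr}_B\,\rho$. Consequently $F^*(2,\eta)=(1+\eta)/2$ for every $\eta$.*

The bound on $F$ follows by taking the expectation of Eq. (2) in $|\Phi_+\rangle$. It covers transient, adiabatic and steady-state operation of two cascaded qubits, as studied in Refs. [12,14–16]. Equation (2) is also preserved by any completely positive map on Alice, so postselection on her side does not help either.

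## Remote entanglement beyond the single-photon limit

A transmon has more than two levels, and one more is enough.

**Theorem 2.** *With three levels in each node, fidelities arbitrarily close to*

$$
F_3=\tfrac12\Big[1-\tfrac{\epsilon}{2}e^{-4\eta\tau}+\eta\,e^{-2\epsilon\tau}\Big(1+\epsilon-\tfrac{\epsilon}{2}e^{-4\eta\tau}\Big)\Big] \tag{3}
$$

*are reachable for any $\tau\ge0$. For $e^{-4\eta\tau}=3/5$,*

$$
F_3-\tfrac{1+\eta}{2}\ \ge\ \epsilon\,(0.072-0.44\,\epsilon),
$$

*which is positive for $0.84\le\eta<1$.*

The protocol has two stages. Alice first sends zero or two photons. This does not beat the single-photon scheme, but it turns the dominant error into a phase flip. She then sends a weak field that probes $s_x$, as in remote parity measurements [19]. Bob cancels this field when the parity is right. When it is wrong, a photon remains and scatters off his third level, and the resulting conditional phase [20] corrects his qubit.

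The gain is small: for $\epsilon\to0$ and $e^{-4\eta\tau}=1/2$, the error is $(1+\ln2)\epsilon/4\simeq0.42\,\epsilon$ instead of $0.5\,\epsilon$. Together with Theorem 1, it shows that three is the smallest number of levels that beats the limit.

A large gain comes from a parity probe that is itself protected. Each node now consists of a qubit and a small workspace. In one *round*, Alice sends a superposition of $n$ photons, with her qubit unchanged, and of the vacuum, with her qubit flipped. The vacuum has weight $p$, and we define

$$
p=\frac{\eta^n}{1+\eta^n},\qquad r=\Big(\frac{\epsilon}{\eta}\Big)^n,\qquad q=pr,\qquad \lambda=1-2p-q . \tag{4}
$$

Three things can happen.

1. No photon is lost, with probability $2p$. The two branches then have equal amplitudes, and Bob uses their interference to set $s_x=+1$.
2. Some photons are lost and some arrive, with probability $\lambda$. Bob's workspace registers that Alice's qubit was not flipped, and both qubits are left untouched.
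3. All $n$ photons are lost, with probability $q$. This mimics the vacuum, and is the only harmful event.

The ratio of harmful to useful rounds is $r/2$, which vanishes exponentially in $n$ when $\eta>1/2$. Moreover, Bob does not have to count the photons. If they arrive one by one, he only needs to remember whether he has received none, all, or some of them. This takes five levels for any $n$.

We alternate these rounds with their Hadamard conjugates, which set $s_z=+1$. The pulses are unbalanced, single-rail versions of the blocks of the parity code [9], and alternating autonomous parity corrections were used in Ref. [17]. What is new is their combination into a sequence that needs neither detectors nor a growing memory.

**Theorem 3.** *For every $n$, the rounds can be performed with 6 levels in Alice and 10 in Bob. Suppose that each pair of rounds is implemented with an error of at most $\delta$ in trace distance, for every input. Then, from any initial state and after $m$ pairs of rounds,*

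$$
1-F\ \le\ \frac32\Big(\frac{1-\eta}{\eta}\Big)^{n}+2\,(1-\eta^n)^m+\frac{2\delta}{\eta^n}. \tag{5}
$$

*Within Eq. (1), $\delta$ can be made arbitrarily small, and for every $D\ge10$*

$$
F^*(D,\eta)=\begin{cases}1,&\eta>1/2,\\ (1+\eta)/2,&\eta\le1/2.\end{cases} \tag{6}
$$

The second line of Eq. (6) is a consequence of the extendibility bound of Ref. [21]. We include it because it shows that the threshold of the first line is optimal.

For $\delta=0$, the fidelity converges to

$$
F_\infty=\frac14+\frac p2\;\frac{2-2q+2p/(1-\lambda)}{1-\lambda(1-2q)} . \tag{7}
$$

For small $n$, it is simpler to use a harmonic ladder of $n+1$ levels as each workspace, and to send all photons in one wavepacket. The table evaluates our formulas for the line of Ref. [2].

| Protocol | Levels (Alice, Bob) | Loss-limited $F$ at $\eta=0.85$ |
|---|---|---|
| Best possible with a two-level receiver | any, 2 | 92.5% |
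| Theorem 2 | 3, 3 | 92.6% |
| Rounds with $n=2$ | 6, 6 | 97.5% |
| Rounds with $n=3$ | 8, 8 | 99.5% |
| Rounds with $n=4$ | 6, 10 | 99.9% |
| Rounds with $n\to\infty$ | 6, 10 | $\to1$ |

Convergence is fast. Starting from $|00\rangle$, four $s_x$ rounds with $n=3$ already give 99.0%.

We have found the exact limit of deterministic entanglement with a two-level receiver, and removed it with nodes of fixed size. For periodically driven links, this answers the question of Ref. [13]: measurement is not needed, and the Hilbert space need not keep growing.

These are theoretical results, and they assume full local control of each node. The last term of Eq. (5) accounts for decoherence and gate errors. For $n=3$ and $\eta=0.85$, it guarantees a stationary fidelity of 99% when $\delta\le5\times10^{-4}$, which is well beyond the devices of Ref. [2]. We have not determined $F^*$ for $3\le D\le9$ and $\eta>1/2$, so ten levels may not be the minimum for unit fidelity.

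---

# Supplemental Materials

## Control pulses

For a single band, Eq. (1) can be written as

$$
\dot\rho=K\rho+\rho K^\dagger+J\rho J^\dagger+\epsilon A\rho A^\dagger, \tag{S1}
$$

with

$$
J=\sqrt\eta A+B,\qquad K=-i(H_A+H_B)-\tfrac12A^\dagger A-\tfrac12B^\dagger B-\sqrt\eta\,B^\dagger A .
$$

We recall the pitch and catch of Ref. [1]. Let $u(t)$ be a real envelope on $[0,T]$, with $U(t)=\int_0^tu^2$ and $U(T)=1$. Take $A=a(t)c_A$ and $B=b(t)c_B$, where $c_{A,B}$ are lowering operators and

$$
a=\frac{\sqrt\theta\,u}{\sqrt{1-\theta U}},\qquad b=-\frac{u}{\sqrt{\nu+U}},\qquad 0<\theta<1,\quad \nu>0 .
$$

Consider one excitation, initially in Alice. Without jumps, its amplitudes in the two nodes obey $\dot\alpha=-a^2\alpha/2$ and $\dot\beta=-b^2\beta/2-\sqrt\eta\,ab\,\alpha$. The solution is

$$
\alpha=\sqrt{1-\theta U},\qquad \beta=\frac{\sqrt{\eta\theta}\,U}{\sqrt{\nu+U}} . \tag{S2}
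$$

A jump removes the excitation. For $\nu\to0$, $c_A=|1\rangle\langle0|$ and $c_B=|0\rangle\langle1|$, Eq. (S2) gives the single-photon fidelity quoted in the main text.

We call the limit $\nu\to0$, $\theta\to1$ a *full transfer*. The excitation then reaches Bob with amplitude $\sqrt\eta$, and is otherwise lost.

If $c_{A,B}$ are harmonic and Bob's ladder starts empty, the Langevin equations are linear and passive, with the same coefficients. Hence $c_B(T)=\beta(T)c_A(0)+{}$vacuum modes, and a full transfer is the pure-loss channel of transmission $\eta$. The number of quanta never increases, so the ladders can be truncated exactly at the initial number.

Full transfers and complete local decays are limits of admissible controls. Any finite sequence of them can therefore be approximated arbitrarily well, which is all that $F^*$ requires.

## Two-level receiver

We prove Theorem 1. Set $c=1+\eta$ and $G=c\,\rho_A\otimes\mathbb 1-\rho$. This choice is suggested by the inequality obeyed by states with a $k$-fold symmetric extension [22], with $1/k$ replaced by $\eta$.

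The main step is the following statement:

$$
\rho\ge0,\quad G\ge0,\quad G|v\rangle=0\quad\Longrightarrow\quad\langle v|\dot G|v\rangle\ge0 . \tag{S3}
$$

### Eliminating the sender

The Hamiltonians contribute $-i[H_A+H_B,G]$ to $\dot G$, which has zero expectation in $|v\rangle$. It remains to treat one band $(A,B)$, since the contributions add.

This band gives $\dot\rho_A=\mathcal D[A]\rho_A$, and its cross term vanishes when applied to $\rho_A\otimes\mathbb 1$. Therefore

$$
\dot G=\mathcal D[A]G+\sqrt\eta\,\big([AG,B^\dagger]+[B,GA^\dagger]\big)-\mathcal D[B]\rho .
$$

With $|v_A\rangle=A^\dagger|v\rangle$ and $|v_B\rangle=B^\dagger|v\rangle$,

$$
\begin{aligned}
\langle v|\dot G|v\rangle&=\langle v_A|G|v_A\rangle+2\sqrt\eta\,\mathrm{Re}\langle v_A|G|v_B\rangle-\langle v|\mathcal D[B]\rho|v\rangle\\
&\ge-\eta\langle v_B|G|v_B\rangle-\langle v_B|\rho|v_B\rangle+\mathrm{Re}\langle v|B^\dagger B\rho|v\rangle ,
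\end{aligned} \tag{S4}
$$

where we completed the square using $G\ge0$. Alice's coupling has dropped out.

Write $\rho=\sum_{j\ge0}|\psi_j\rangle\langle\psi_j|$, and define the $2\times2$ matrices

$$
M_j=\mathrm{Tr}_A|\psi_j\rangle\langle v|,\qquad R=\sum_jM_j^\dagger M_j .
$$

For any operator $O$ on Bob, expanding in a basis gives

$$
\langle v|O|\psi_j\rangle=\mathrm{Tr}(OM_j),\qquad \langle v|\rho_A\otimes O|v\rangle=\mathrm{Tr}(OR).
$$

Since $\rho|v\rangle=c\rho_A|v\rangle$, the last line of Eq. (S4) equals

$$
Q=c\,\mathrm{Tr}(B^\dagger BR)-\eta c\,\mathrm{Tr}(BB^\dagger R)-\epsilon\sum_j|\mathrm{Tr}(BM_j)|^2 . \tag{S5}
$$

We must show that $Q\ge0$.

### Positivity of $Q$

If $R=0$, all $M_j$ vanish and $Q=0$. Otherwise, scale $|v\rangle$ so that $\mathrm{Tr}R=1$.

Mix the $|\psi_j\rangle$ unitarily so that $\mathrm{Tr}M_j=0$ for $j\ge1$ and $\mathrm{Tr}M_0\ge0$. The relation $\rho|v\rangle=c\rho_A|v\rangle$ implies $\sum_j(\mathrm{Tr}M_j)^*M_j=cR$. Hence

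$$
M_0=\sqrt c\,R,\qquad \sum_{j\ge1}M_j^\dagger M_j=R-cR^2 . \tag{S6}
$$

Adding a constant $\xi$ to $B$ changes the three terms of Eq. (S5) by $c$, $-\eta c$ and $-\epsilon c$ times the same quantity, $2\,\mathrm{Re}[\xi^*\mathrm{Tr}(BR)]+|\xi|^2$. These changes cancel. We may thus assume $\mathrm{Tr}(BR)=0$, which removes the term $j=0$.

In a basis where $R=\mathrm{diag}(r_0,r_1)$, we can then write, for $j\ge1$,

$$
B=\begin{pmatrix}r_1z&x\\ y&-r_0z\end{pmatrix},\qquad
M_j=\begin{pmatrix}k_j&h_j\\ g_j&-k_j\end{pmatrix}.
$$

Let $u_i=1-cr_i$, so that $u_0=r_1-\eta r_0$, $u_1=r_0-\eta r_1$ and $u_0+u_1=\epsilon$. The diagonal of Eq. (S6) reads

$$
\sum_{j\ge1}\big(|k_j|^2+|g_j|^2\big)=r_0u_0,\qquad \sum_{j\ge1}\big(|k_j|^2+|h_j|^2\big)=r_1u_1 .
$$

In particular $u_0,u_1\ge0$. The first two terms of Eq. (S5) add up to $cw$, where

$$
w=u_0|x|^2+u_1|y|^2+\epsilon\,r_0r_1|z|^2\ \ge0 .
$$

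For the third term, we split $\mathrm{Tr}(BM_j)=(r_0zk_j+xg_j)+(r_1zk_j+yh_j)$. The triangle and Cauchy–Schwarz inequalities, with $r_0+r_1=1$, give

$$
\begin{aligned}
\sum_{j\ge1}|\mathrm{Tr}(BM_j)|^2&\le\Big[\sqrt{r_0u_0(r_0^2|z|^2+|x|^2)}+\sqrt{r_1u_1(r_1^2|z|^2+|y|^2)}\Big]^2\\
&\le u_0(r_0^2|z|^2+|x|^2)+u_1(r_1^2|z|^2+|y|^2)\\
&=w-\eta\,(r_0-r_1)^2|z|^2 .
\end{aligned}
$$

The last step uses $u_0r_0-u_1r_1=-\eta(r_0-r_1)$. Thus $Q\ge(c-\epsilon)w=2\eta w\ge0$, which proves (S3).

### Invariance

For a product state, $G=\rho_A\otimes(c\mathbb 1-\rho_B)\ge0$. Let $\pi$ be the maximally mixed state, whose $G$ is a positive multiple of the identity.

For small $\gamma>0$, replace $\rho(0)$ by $(1-\gamma)\rho(0)+\gamma\pi$, and add $\gamma(\pi-\rho)$ to Eq. (1). The solution remains a density matrix, and $G(0)>0$.

Suppose that $G$ first acquires a null vector $|v\rangle$ at time $t_*$. The left derivative of $\langle v|G|v\rangle$ at $t_*$ is then at most zero. But Eq. (1) contributes a nonnegative amount to it by (S3), and the added term contributes a strictly positive amount. This is a contradiction, so $G>0$ at all times. Letting $\gamma\to0$ gives Eq. (2).

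Finally, $\langle\Phi_+|\rho_A\otimes\mathbb 1|\Phi_+\rangle\le1/2$, so $F\le(1+\eta)/2$. The single-photon scheme approaches this value. ∎

## Three-level protocol

We prove Theorem 2.

### Two-photon transfer

Suppose for now that Alice has a qubit and a harmonic ladder, in the state $(|0,0\rangle+|1,2\rangle)/\sqrt2$. She makes a full transfer into Bob's three-level ladder.

Three levels suffice for Alice too. With $\alpha(t)$ from Eq. (S2), define the isometry

$$
W|0\rangle=\frac{|0,0\rangle+\alpha^2|1,2\rangle}{\sqrt{1+\alpha^4}},\qquad W|1\rangle=|1,1\rangle,\qquad W|2\rangle=|1,0\rangle ,
$$

and the three-level coupling

$$
A'=a\Big[\frac{\sqrt2\,\alpha^2}{\sqrt{1+\alpha^4}}\,|1\rangle\langle0|+|2\rangle\langle1|\Big].
$$

Using $\dot\alpha=-a^2\alpha/2$, one finds $AW=WA'$ and $\dot W=\tfrac12(WA'^\dagger A'-A^\dagger AW)$. Thus $W$ maps solutions of Eq. (S1) with coupling $A'$ to solutions with coupling $A$. At the end $\alpha\to0$, and Alice's qubit is carried by her levels 0 and 2.

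Bob now lets his level 1 relax into level 2, and both nodes exchange levels 1 and 2. The losses of zero, one and two photons leave the two qubits in the state

$$
\tfrac12\big(|00\rangle+\eta|11\rangle\big)\big(\langle00|+\eta\langle11|\big)+\eta\epsilon\,|11\rangle\langle11|+\tfrac{\epsilon^2}{2}|10\rangle\langle10| .
$$

Its parities are

$$
\langle s_z\rangle=1-\epsilon^2,\qquad\langle s_x\rangle=\langle s_xs_z\rangle=\eta . \tag{S7}
$$

### Parity correction

Let $|\chi\rangle$ be the $-1$ eigenstate of $Y_B$. Put $V=|\chi\rangle\langle2|$ and $L=-\sqrt\eta\,aX_B$, where $a$ is now constant and $X_B|2\rangle=0$. We apply

$$
A=aX_A,\qquad B=L+\sqrt\Gamma\,V,\qquad H_B=\frac{\sqrt\Gamma}{2i}\big(V^\dagger L-L^\dagger V\big).
$$

Let $P_2=|2\rangle\langle2|$ on Bob and $P=\mathbb 1-P_2$. Define $J_0=\sqrt\eta A+L$ and $K_0=-\tfrac12A^\dagger A-\tfrac12L^\dagger L-\sqrt\eta L^\dagger A$, which commute with $P_2$. In Eq. (S1),

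$$
J=J_0+\sqrt\Gamma\,V,\qquad K=K_0-\sqrt\Gamma\,V^\dagger J_0-\tfrac\Gamma2P_2 .
$$

The blocks $\sigma=P\rho P$, $\zeta=\sqrt\Gamma P_2\rho P$ and $\omega=\Gamma P_2\rho P_2$ obey

$$
\begin{aligned}
\dot\sigma&=K_0\sigma+\sigma K_0^\dagger+\epsilon A\sigma A^\dagger+J_0\sigma J_0^\dagger+V\zeta J_0^\dagger+J_0\zeta^\dagger V^\dagger+V\omega V^\dagger,\\
\dot\zeta&=-\Gamma\big(\tfrac12\zeta+V^\dagger J_0\sigma\big)+\dots,\\
\dot\omega&=-\Gamma\big(\omega+V^\dagger J_0\zeta^\dagger+\zeta J_0^\dagger V\big)+\dots
\end{aligned}
$$

The dots are linear in $\zeta$ and $\omega$, with coefficients independent of $\Gamma$.

This is a linear system whose fast block is triangular, with decay rates $\Gamma/2$ and $\Gamma$. For such a stable fast block, Tikhonov's theorem [23] states that, as $\Gamma\to\infty$, $\sigma$ converges on finite time intervals to the solution obtained by setting the fast variables to their stationary values. These are

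$$
\zeta=-2V^\dagger J_0\sigma,\qquad\omega=4V^\dagger J_0\sigma J_0^\dagger V .
$$

Since $P-2VV^\dagger=Y_B$, the last four terms of $\dot\sigma$ combine into $Y_BJ_0\sigma J_0^\dagger Y_B$. On the qubits, $J_0=2\sqrt\eta\,aX_A\Pi_-$, where $\Pi_\pm=(1\pm s_x)/2$. We obtain

$$
\dot\sigma=\epsilon a^2\,\mathcal D[X_A]\sigma+4\eta a^2\,\mathcal D[X_AY_B\Pi_-]\sigma .
$$

The first term flips $s_z$ and preserves $s_x$. The second takes $s_x=-1$ to $+1$ and preserves $s_z$. After a time $\tau/a^2$, Eq. (S7) therefore gives

$$
\langle\Pi_-\rangle=\tfrac\epsilon2e^{-4\eta\tau},\qquad
\langle s_z\rangle=\eta(1+\epsilon)e^{-2\epsilon\tau},\qquad
\langle s_z\Pi_-\rangle=\tfrac{\eta\epsilon}{2}e^{-4\eta\tau-2\epsilon\tau}.
$$

Inserting these in $F=\tfrac12\langle(1+s_z)(1-\Pi_-)\rangle$ yields Eq. (3).

For $e^{-4\eta\tau}=3/5$, let $\ell=\tfrac12\ln\tfrac53<0.2555$. Then $\eta e^{-2\epsilon\tau}\ge\eta-\ell\epsilon$, so

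$$
2F_3-(1+\eta)\ \ge\ \epsilon\,\big[0.4-\ell-0.7(1+\ell)\epsilon\big]\ \ge\ \epsilon\,(0.144-0.88\,\epsilon).\qquad∎
$$

## Protected parity rounds

We prove Theorem 3.

### Pulse sequence

Alice's workspace has three levels: $h$ (empty pulse), $l$ (loaded pulse) and $l^*$ (ready to emit). Bob's has five: $z$ (no photon so far), $o$ (all photons so far), $d$ (some but not all), and the two capture levels $z^*$ and $o^*$. With the qubits, the nodes have 6 and 10 levels. An $s_x$ round consists of four steps.

1. The workspaces are reset to $l$ and $z$.
2. Alice applies a unitary that maps $|\psi\rangle|l\rangle$ to $\sqrt{1-p}\,|\psi\rangle|l\rangle+\sqrt p\,X_A|\psi\rangle|h\rangle$.
3. In each of $n$ time bins, Alice exchanges $l$ and $l^*$, and a full transfer is made.
   - Alice uses $c_A=|l\rangle\langle l^*|$, except in the last bin, where $c_A=|h\rangle\langle l^*|$.
   - Bob uses $c_B=|z\rangle\langle z^*|+|o\rangle\langle o^*|$.
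   - After the first bin, Bob exchanges $z^*$ and $o$. After each later bin, he exchanges $o$ and $o^*$, then lets $z^*$ and $o^*$ decay into $d$.
4. Bob applies $X_B$ controlled on $|z\rangle$. He then applies $Z_B$ controlled on $|-\rangle$, where $|\pm\rangle=(|z\rangle\pm|o\rangle)/\sqrt2$.

Before each transfer the capture levels are empty and at most one excitation is present. Equation (S2) thus applies when Bob is in $z$ or $o$. When he is in $d$, he is uncoupled and the photon leaves. Step 3 never acts on the qubits, and always leaves Alice's workspace in $h$.

### Resulting channel

Omitting Alice's workspace, the trajectory without jumps ends step 3 in

$$
\sqrt p\,X_A|\psi\rangle|z\rangle+\sqrt{(1-p)\eta^n}\,|\psi\rangle|o\rangle .
$$

The two amplitudes are equal by Eq. (4). The controlled $X_B$ turns this state into

$$
\sqrt p\,\big(s_x|\psi\rangle|z\rangle+|\psi\rangle|o\rangle\big)=\sqrt{2p}\,\big(\Pi_+|\psi\rangle|+\rangle-\Pi_-|\psi\rangle|-\rangle\big).
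$$

All trajectories with a jump come from the loaded branch, in which the qubits are still in $|\psi\rangle$. Bob ends in $z$ if all photons were lost, which has probability $(1-p)\epsilon^n=q$. Otherwise he ends in $d$, where step 4 does nothing. Tracing out the workspaces gives

$$
\mathcal E(\rho)=2p\big(\Pi_+\rho\Pi_++Z_B\Pi_-\rho\Pi_-Z_B\big)+\tfrac q2\big(X_B\rho X_B+Y_B\rho Y_B\big)+\lambda\rho . \tag{S8}
$$

The ladder version gives the same channel. There, Alice prepares $\sqrt{1-p}\,|\psi\rangle|n\rangle+\sqrt p\,X_A|\psi\rangle|0\rangle$ and makes one full transfer. Bob's Fock states $|0\rangle$ and $|n\rangle$ play the roles of $z$ and $o$, and all others play the role of $d$.

### Fidelity

Let $e_x$ and $e_z$ be the probabilities that $s_x=-1$ and that $s_z=-1$. By Eq. (S8), an $s_x$ round maps $e_x$ to $\lambda e_x+q/2$, and raises $e_z$ by at most $q$. An $s_z$ round is obtained by conjugating with Hadamard gates on both qubits, and exchanges these roles.

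Over one pair of rounds, including the implementation error, each of the two probabilities therefore obeys

$$
e\ \mapsto\ e'\le\lambda e+\tfrac32q+\delta .
$$

We have $1-\lambda\ge2p\ge\eta^n$ and $q=pr$. After $m$ pairs,

$$
e\le(1-\eta^n)^m+\tfrac34r+\delta/\eta^n .
$$

Since $1-F\le e_x+e_z$, Eq. (5) follows. For $\eta>1/2$, we take $n$ large, then $m$ large and $\delta$ small, which gives $F^*=1$.

More precisely, Eq. (S8) acts on the parities as

$$
\langle s_x\rangle\mapsto2p+\lambda\langle s_x\rangle,\qquad
\langle s_z\rangle\mapsto(1-2q)\langle s_z\rangle,\qquad
\langle s_xs_z\rangle\mapsto2p\langle s_z\rangle+\lambda\langle s_xs_z\rangle ,
$$

and $F=\tfrac14\big(1+\langle s_x\rangle+\langle s_z\rangle+\langle s_xs_z\rangle\big)$. Four iterations from $|00\rangle$, with $n=3$ and $\eta=0.85$, give $F=0.990$.

In the periodic regime, let $x$ be the mean of the parity just corrected, $x'$ that of the other one, and $y$ that of their product. Then

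$$
x=2p+\lambda x',\qquad x'=(1-2q)x,\qquad y=2px+\lambda y .
$$

Solving these equations gives Eq. (7).

### Transmission at or below one half

We use Theorem 2 of the "main results" section of Ref. [21], in the following form. Let a state be shared between a qubit and $N$ other systems. Suppose that, from any $k\le N/2$ of these systems, some channel produces a second qubit, always with the same two-qubit state. Then the Bell fidelity of that state is at most $\tfrac12(1+k/N)$. The proof uses only dilations of these channels, so the dimension of the $N$ systems plays no role.

For $\eta=k/N\le1/2$, split Alice's output field into $N$ equal parts. Recombining any $k$ of them symmetrically gives her field attenuated to $\eta$. Running Bob's sequence on it is a channel of the required kind, so $F\le(1+\eta)/2$ for every $D$.

A line of transmission $\eta$ can be simulated on any better line by adding loss. The bound thus extends to irrational $\eta<1/2$ by approximation from above. The single-photon scheme approaches it, which completes Eq. (6). ∎
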